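\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[A limit to entropy bounds on arithmetic projections]{A limit to entropy bounds on arithmetic projections, and the arithmetic Kakeya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite set of pairs $(a,b)$ of rationals such that $a+rb$ takes at most $N$ values for each $r$ in a finite set of slopes. The arithmetic Kakeya conjecture asserts that, for suitable slopes, $a-b$ takes at most $N^{1+\varepsilon}$ values. The known bounds, such as the bounds $N^{11/6}$ and $N^{7/4}$ of Katz and Tao, amount to applying Shannon's inequalities to linear combinations of conditionally independent copies of $(a,b)$. We show that no argument of this kind, of any length and with any slopes, can prove the conjecture, or even reach the exponent $\frac32+10^{-6}$. This remains so if random projections are allowed, and over every field. As an application, the entropy form of the finite field Kakeya theorem is a true inequality which has no such proof.
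\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a vector space over a field $F$, and let $R$ be a finite non-empty subset of $F\cup\{\infty\}$ which omits $-1$. We read $a+\infty b$ as $b$. The sums-differences problem asks for the least $\alpha$ such that
\begin{equation}\label{sd}
\#\{a-b:(a,b)\in G\}\le \max_{r\in R}\,\bigl(\#\{a+rb:(a,b)\in G\}\bigr)^{\alpha}
\end{equation}
for all finite $G\subset Z\times Z$. Equivalently (see \cite{gr}), one asks that
\begin{equation}\label{sd-ent}
H(a-b)\le\alpha\max_{r\in R}H(a+rb)
\end{equation}
for all finitely supported $Z$-valued random variables $a,b$, where $H$ is Shannon entropy.

When $F=\mathbf Q$, the \emph{arithmetic Kakeya conjecture} states that $\alpha$ can be brought arbitrarily close to $1$ by a suitable choice of $R$. Bourgain \cite{bourgain} obtained $\alpha=2-\frac1{13}$ for $R=\{0,1,\infty\}$. Katz and Tao \cite{kt} lowered this to $\frac{11}6$, and to $\frac74$ for $R=\{0,1,2,\infty\}$. Their later value $1.67513\ldots$ for large $R$ \cite{kt2} is the best published exponent. Recently $\frac{11}6$ has been lowered to $1.8263\ldots$ by a computer search for longer arguments of the same type \cite{farnamfar}. The geometric Kakeya conjecture, which motivated the problem, is now known in three dimensions \cite{wz}, and a proof in four dimensions has been announced \cite{openai}. The arithmetic conjecture is still open.

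In this paper we show that the method behind these exponents cannot prove the conjecture, however far it is pushed. We first say what the method is.

A \emph{state} is a finite-dimensional vector space $U$ over $F$, with a real function $h$ on its subspaces such that
\begin{equation}\label{shannon}
h(0)=0,\qquad h(B)\le h(B+C),\qquad h(B+C)+h(B\cap C)\le h(B)+h(C).
\end{equation}
We write $\spn{\,\cdot\,}$ for linear span, and $h(z_1,\dots,z_n)$ for $h(\spn{z_1,\dots,z_n})$. The basic example is a space of $Z$-valued random variables, with $h$ the joint entropy; then \eqref{shannon} is the list of Shannon's inequalities. There are two standard ways to introduce new variables.

\emph{Copying.} Let $A$ be a subspace of $U$. A copy over $A$ is a state $(U',h')$ with linear maps $\iota_1,\iota_2:U\to U'$ such that
\begin{equation}\label{copy}
h'(\iota_1B)=h'(\iota_2B)=h(B)\ \text{ for all }B\subset U,\qquad
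h'(\iota_1U+\iota_2U)=2h(U)-h(A).
\end{equation}
We also require that $\iota_1z=\iota_2z$ whenever $h(A+\spn z)=h(A)$, and that $\iota_1,\iota_2$ be exchanged by a linear involution of $U'$ which preserves $h'$. For random variables this is the operation of taking two trials which are conditionally independent given $A$. It is the entropy form of the Cauchy--Schwarz inequality, and iterating it gives the combinatorial lemma of \cite{kt}.

\emph{Random projection.} Let $\beta\ge0$, and let $K$ be a subspace of $U^s$ for some $s$. For a set of tuples, $\spn{\,\cdot\,}$ denotes the span of all their entries. A projection of $K$ at rate $\beta$ is a state $(U',h')$ with $U'\supset U$, and a linear map $\theta:K\to(U')^t$ for some $t$, such that
\begin{equation}\label{hash}
h'(B+\spn{\theta K_1})=\min_{K_0\subset K_1}\bigl(h(B+\spn{K_0})+\beta\dim(K_1/K_0)\bigr)
\end{equation}
for all subspaces $B\subset U$ and $K_1\subset K$. This is the idealized effect of taking a large tensor power and applying a random homomorphism to a smaller group. When $\dim K=1$ it is the operation of sorting the values of a tuple into random bins.

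A class of states is \emph{closed} if, for each of its states, it contains a copy over every $A$ and a projection of every $K$ at every rate. We call an exponent $\alpha$ \emph{derivable} for $R$ if
$$h(a-b)\le\alpha\max_{r\in R}h(a+rb)$$
whenever $a,b$ lie in a state of a closed class and $h(a,b)=h(a-b)$. The last hypothesis is the usual reduction to the case when $a-b$ is injective on $G$.

Thus any proof of \eqref{sd-ent} from \eqref{shannon}, \eqref{copy} and \eqref{hash} produces a derivable exponent. The proof may divide into cases or pass to a limit. It may also apply an earlier bound conditionally on a subspace $\Lambda$, as in the iteration of \cite{kt2}, since the states $h(\,\cdot+\Lambda)-h(\Lambda)$ obtained from a closed class again form a closed class.

For example, the proof of $\frac74$ in \cite{kt} runs as follows. Suppose that $h(a+rb)\le1$ for $r=0,1,2,\infty$. Copy over $\spn a$ to obtain $(a,b,b')$, and then over $\spn{a+2b,b'}$ to obtain $(a_0,b_0,b')$ and $(a_1,b_1,b')$. These five variables have joint entropy at least $4h(a,b)-4$. The span of $a_0+b_0$, $a_0+b'$ and $b_1$ contains $a_1-b'$, so it determines $(a_1,b')$ and hence all five variables. Therefore $4h(a,b)-4\le3$.

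\begin{theorem}\label{main}
Let $F$ and $R$ be arbitrary, and let $\rho=3-10^{-5}$. Then there is a closed class, one of whose states contains elements $a,b$ with
\begin{equation}\label{gap}
h(a,b)=h(a-b)=\rho,\qquad h(a+rb)=\rho-1\quad\text{for all }r\in R.
\end{equation}
In particular, every derivable exponent is greater than $\frac32+10^{-6}$.
\end{theorem}

Every vector $z$ in every state of our class has $h(z)\le\rho$. So it would not help to know that the ambient group is no larger than $G$.

Over finite fields one can compare this with the truth. Using Dvir's theorem \cite{dvir} in its refined form, Green and Ruzsa \cite[Theorem 1.3]{gr} proved \eqref{sd-ent} for $F=\mathbf F_p$ and $R=(\mathbf F_p\cup\{\infty\})\setminus\{-1\}$, with $\alpha=1+O(1/\log p)$. Together with Theorem \ref{main} this gives the following.

\begin{corollary}
If $p$ is a sufficiently large prime, then the inequality
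$$H(a-b)\le\tfrac32\max_{r\ne-1}H(a+rb)$$
holds for all finitely supported random variables in a vector space over $\mathbf F_p$, but it is not derivable.
\end{corollary}

Shannon's inequalities and conditionally independent trials are the tools behind the entropy forms of the Pl\"unnecke--Ruzsa and Balog--Szemer\'edi--Gowers theorems \cite{tao-ent}, and behind the main step in the proof of Marton's conjecture \cite{ggmt}. The corollary shows that they do not generate all linear inequalities between entropies of sums. Green and Ruzsa suggested that the arithmetic Kakeya conjecture will need some form of the polynomial method, and Theorem \ref{main} confirms that it needs something beyond these tools.

The closest earlier result is due to Katz \cite{katz}, who showed that a particular scheme of elementary proof cannot settle the conjecture. The value $\frac32$ as a limit for elementary arguments goes back to that paper. Theorem \ref{main} places no restriction on the shape of the argument. For instance, it allows all the non-Shannon inequalities which follow from copying, beginning with that of Zhang and Yeung \cite{zy} (see \cite{csirmaz} for a survey). It also shows that $\frac32$ cannot be approached. We have not tried to optimize the constant $10^{-6}$.

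We do not prove or disprove the conjecture itself. The states in Theorem \ref{main} are formal objects, and over $\mathbf F_p$ with $p$ large they cannot in general come from random variables. For rational slopes of height at most $L$, the genuine examples of \cite{gr} give only $\alpha\ge1+c/\log\log L$.

The proof uses the method of predimensions and free amalgamation, which is due to Hrushovski \cite{hrushovski}; see \cite{bmz} for a version over vector spaces. Copying for abstract rank functions was studied by Mat\'u\v s \cite{matus}. The difficulty here is that the natural predimension \eqref{delta} need not be submodular. To obtain submodularity where it is needed, we show that copying can only create sparse families of lines. With $\rho=3$ one could arrange that each family has a line meeting the others in at most two points, which makes the linear relations between the lines independent. Once $\rho<3$, we have to allow large families whose relations are redundant. Section \ref{comb} shows that there is too little redundancy to matter.

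\section{A combinatorial lemma}\label{comb}

Throughout we put
$$k=\#R,\qquad \gamma=10^{-5},\qquad\rho=3-\gamma,\qquad M=20001.$$
An \emph{arrangement} in a finite-dimensional space $U$ consists of finitely many one-dimensional subspaces, called \emph{points}, and finitely many two-dimensional subspaces, called \emph{lines}, such that each line contains exactly $k$ points. A line represents a copy of $\spn{a,b}$, and its points represent the projections $a+rb$.

Let $A$ be a subspace of $U$. A point or line is \emph{outside} $A$ if it is not contained in $A$. For a set $S$ of lines outside $A$, define
\begin{align*}
e_A(S)&=k\,\#S-\#\{\text{points outside $A$ which lie on a line of $S$}\},\\
x_A(S)&=2e_A(S)-3\,\#S.
\end{align*}
We write $e(S)$ for $e_0(S)$. If $A\subset B$, and $S'$ is the set of lines of $S$ contained in $B$, then
\begin{equation}\label{chain}
e_A(S)\le e_A(S')+e_B(S\setminus S'),
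\end{equation}
because no point outside $B$ lies on a line of $S'$. The same inequality follows for $x$.

We call the arrangement \emph{sparse} if
\begin{equation}\label{sparse}
e(S)\le\tfrac53\#S\ \text{ for all }S,\qquad 2e(S)\le3\,\#S-4\ \text{ whenever }2\le\#S\le M.
\end{equation}

\begin{lemma}\label{key}
Fix a sparse arrangement in $U$, and a subspace $A$. Suppose that for every subspace $W\supset A$, the set $T$ of lines contained in $W$ and outside $A$ obeys
\begin{equation}\label{hyp}
\rho\bigl(\dim(W/A)-\#T\bigr)+e_A(T)\ge0.
\end{equation}
Then every set $S$ of lines outside $A$ obeys
\begin{equation}\label{rel-1}
e_A(S)\le\tfrac53\#S,
\end{equation}
and if $\#S\le M$ then also
\begin{equation}\label{rel-2}
2e_A(S)\le3\,\#S.
\end{equation}
\end{lemma}

We prove this by deleting lines one or two at a time. The arrangement is assumed to be sparse for the rest of the section.

A line outside $A$ has at most one point in $A$; call it \emph{pinned} if it has one. Let $u$ be the number of pinned lines in $S$. Let $v$ be the sum of $\mu(q)-1$ over the points $q$ outside $A$ on lines of $S$, where $\mu(q)$ is the number of lines of $S$ through $q$. Then
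$$e_A(S)=u+v,\qquad u\le\#S,\qquad v\le e(S),$$
and so by \eqref{sparse}
\begin{equation}\label{crude}
x_A(S)\le\tfrac73\#S.
\end{equation}
The \emph{degree} of a line of $S$ is the number of its points which lie in $A$ or on another line of $S$. The degrees add up to at most $u+2v$. Deleting a line of degree $c$ lowers $e_A(S)$ by $c$, lowers $x_A(S)$ by $2c-3$, and lowers $\dim(A+\spn S)$ by at most $\max(2-c,0)$.

\begin{lemma}\label{peel}
Let $A$ be any subspace, and let $S$ be a set of $n\ge1$ lines outside $A$.
\begin{itemize}
\item[(i)] If $x_A(S)<0$, or if $n\le M$ and $x_A(S)\le3$, then some line has degree at most $2$.
\item[(ii)] If no two pinned lines of $S$ share a point outside $A$, then some line has degree at most $3$.
\item[(iii)] If $x_A(S)<\frac37n$, then we can delete one line and lower $x_A(S)$ by at most $1$, or delete two lines and lower it by at most $4$.
\end{itemize}
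\end{lemma}

\begin{proof}
(i) Suppose all degrees are at least $3$. Then $n\ge2$ and $u+2v\ge3n$, so $x_A(S)\ge u\ge0$. If $n\le M$, then $2v\le3n-4$ by \eqref{sparse}, and so $x_A(S)\ge u\ge4$.

(ii) Suppose all degrees are at least $4$, so that $u+2v\ge4n$. Each pinned line has at least three points $q$ outside $A$ with $\mu(q)\ge2$, and different pinned lines give different points. Hence $v\ge3u$. This forces $v\ge\frac{12}7n$, contradicting \eqref{sparse}.

(iii) We may assume all degrees are at least $3$. Suppose two lines of degree $3$ share a point $q$ outside $A$ with $\mu(q)=2$. After the first is deleted the second has degree $2$, so deleting both lowers $x_A(S)$ by $4$.

Now suppose there is no such pair. Let each line send a weight to each point counted in its degree, namely $\frac47$ if its degree is $3$ and $\frac37$ otherwise. The total weight is at least $\frac{12}7n$. The points in $A$ receive at most $u$ altogether. A point $q$ outside $A$ receives nothing if $\mu(q)=1$, at most $1$ if $\mu(q)=2$, and at most $\frac47\mu(q)\le\mu(q)-1$ if $\mu(q)\ge3$. Thus $e_A(S)\ge\frac{12}7n$, that is $x_A(S)\ge\frac37n$, contrary to hypothesis.
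\end{proof}

Call a non-empty set $S$ of lines outside $A$ \emph{dense over $A$} if $x_A(S)\ge0$.

\begin{lemma}\label{step}
Let $A$ be any subspace, and let $T$ be a set of $n$ lines outside $A$ which has a subset dense over $A$. Let $S_0$ be such a subset of the smallest cardinality $m$. Put
$$d=\dim\bigl((A+\spn{S_0})/A\bigr),\qquad x=x_A(T),\qquad D=6d-3n+x.$$
Then
\begin{equation}\label{D-all}
D\le\frac{11n}M-\frac x{325}.
\end{equation}
If $m\le M$, then in addition
\begin{equation}\label{D-small}
\text{either}\quad D\le-2,\qquad\text{or}\quad T=S_0,\ \ x=0\ \text{ and }\ D\le0.
\end{equation}
\end{lemma}

\begin{proof}
Write $x^+=\max(x,0)$. It suffices to prove \eqref{D-small} together with
\begin{equation}\label{D-weak}
D\le11-\frac{x^+}{50}.
\end{equation}
Indeed, if $m>M$ then $n>M$, and \eqref{D-weak} gives \eqref{D-all}. If $D\le-2$, then eleven times this inequality plus twice \eqref{D-weak} gives $D\le-x^+/325$. In the second case of \eqref{D-small}, the bound \eqref{D-all} is immediate.

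A single line is never dense. A pair of lines is dense exactly when both are pinned and they share a point outside $A$, and then $x_A$ vanishes on the pair.

Suppose first that $m=2$, so that $d\le1$. Then $D\le6-\frac27x^+$ by \eqref{crude}, which gives \eqref{D-weak}. Also
$$D=6d-6n+2e_A(T)\le6-4n+2e(T).$$
By \eqref{sparse} this is at most $2-n$ if $n\le M$, and at most $6-\frac23n$ otherwise. As $D$ is even, \eqref{D-small} follows.

Now suppose that $m\ge3$, so that Lemma \ref{peel}(ii) applies to every non-empty subset of $T$. For $1\le j\le n$, let $f(j)$ be the largest value of $x_A$ on a $j$-element subset of $T$. Then
\begin{equation}\label{f}
f(j)\le-1\ \text{ for }j<m,\qquad f(j)\le f(j-1)+3\ \text{ for }j\ge2.
\end{equation}
In particular $f(m)\le2$.

Delete from $S_0$ a line of the least degree $c$; we have $c\le3$. By Lemma \ref{peel}(i), the remaining lines can then be deleted one by one, each having degree at most $2$ at the time of its deletion. The degrees at the times of deletion add up to $e_A(S_0)\ge\frac32m$. Adding up the losses of dimension, we obtain
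\begin{equation}\label{dim}
d\le2m-e_A(S_0)+\max(c-2,0)\le\frac m2+\max(c-2,0).
\end{equation}

We now prove \eqref{D-small}. Let $m\le M$. Since $f(m)\le2$, Lemma \ref{peel}(i) applies to every $m$-element subset of $T$. Hence $c\le2$ and $f(m)\le f(m-1)+1\le0$. Thus $d\le m/2$ and $x_A(S_0)=0$, which settles the case $n=m$. It also shows that $m$ is even, and so $m+1\le M$ because $M$ is odd. If $n>m$ then $f(m+1)\le3$ by \eqref{f}, and Lemma \ref{peel}(i) improves this to $f(m+1)\le1$. Therefore $x\le1+3(n-m-1)$, and $D\le-2$.

It remains to prove \eqref{D-weak}. By \eqref{dim} we have
\begin{equation}\label{D-m}
D\le3m+6-3n+x.
\end{equation}
Let $J=\min\bigl(n-m,\max(\lfloor m/4\rfloor-2,0)\bigr)$. We claim that
$$f(m+j)\le2j+2\qquad\text{for }-1\le j\le J.$$
We know this for $j=-1,0$. For $1\le j\le J$ we have $11j+21<3m$, so by induction and \eqref{f}
$$f(m+j)\le2j+3<\tfrac37(m+j).$$
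Lemma \ref{peel}(iii) then gives
$$f(m+j)\le\max\bigl(f(m+j-1)+1,\ f(m+j-2)+4\bigr)\le2j+2,$$
as claimed. By \eqref{f} it follows that $x\le2J+2+3(n-m-J)$, and so $D\le8-J$ by \eqref{D-m}.

This proves \eqref{D-weak} if $x\le0$, so let $x>0$. If $J=n-m$, then $x\le2J+2$ and $D\le9-x/2$. Otherwise $J\ge m/4-3$, so $D\le11-m/4$. We also have $D\le3m+6-\frac27x$ from \eqref{D-m} and \eqref{crude}. Twelve times the first bound plus the second gives $13D\le138-\frac27x$, and \eqref{D-weak} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We begin with a decomposition. Let $S$ be a non-empty set of lines outside $A$ such that
\begin{equation}\label{core}
x_A(S')\le x_A(S)\quad\text{for all }S'\subset S.
\end{equation}
Put $W=A+\spn S$ and $d=\dim(W/A)$. Let $T\supset S$ be any set of lines contained in $W$ and outside $A$, and put $n=\#T$.

We construct subspaces $A=A_0\subsetneq A_1\subsetneq\cdots$ ending with $W$. Suppose that $A_j\ne W$. Some lines of $S$ are then outside $A_j$, and by \eqref{chain} and \eqref{core} they form a set which is dense over $A_j$. Among the subsets of $T$ which are dense over $A_j$, choose one, $S_j$, of the smallest cardinality. Thus $\#S_j\le\#S$. Put $A_{j+1}=A_j+\spn{S_j}$, and let $T_j$ be the set of lines of $T$ contained in $A_{j+1}$ and outside $A_j$.

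The sets $T_j$ partition $T$, and by \eqref{chain}
\begin{equation}\label{sum-x}
x_A(S')\le\sum_jx_{A_j}(S'\cap T_j)\quad\text{for all }S'\subset T.
\end{equation}
Let $D_j$ be the quantity $D$ of Lemma \ref{step} for $A_j$, $T_j$, $S_j$. Then
\begin{equation}\label{sum-D}
2\bigl(\rho(d-n)+e_A(T)\bigr)=6d-3n+x_A(T)+2\gamma(n-d)\le\sum_jD_j+2\gamma(n-d).
\end{equation}

Suppose that \eqref{rel-1} fails. Choose $S$ to maximize $e_A(S)-\frac53\#S$ among all sets of lines outside $A$. Then \eqref{core} holds, and $x_A(S)>\frac13\#S$. Apply the decomposition with $T=S$. By \eqref{D-all}, \eqref{sum-x} and \eqref{sum-D},
$$2\bigl(\rho(d-n)+e_A(S)\bigr)\le\Bigl(\frac{11}M-\frac1{975}+2\gamma\Bigr)n<0.$$
Let $T^*$ be the set of all lines contained in $W$ and outside $A$. By the choice of $S$,
$$e_A(T^*)-e_A(S)\le\tfrac53(\#T^*-n)\le\rho(\#T^*-n).$$
Hence $\rho(d-\#T^*)+e_A(T^*)<0$, contradicting \eqref{hyp}. This proves \eqref{rel-1}.

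Now suppose that $\#S\le M$ and $x_A(S)>0$. Passing to a subset, we may assume \eqref{core}. Apply the decomposition with $T$ the set of all lines contained in $W$ and outside $A$. From \eqref{hyp} and \eqref{rel-1} we have $(\rho-\frac53)n\le\rho d$, so $n\le3d$. Since $d\le2M$, it follows that $\gamma(n-d)\le4\gamma M<1$. Thus $\sum_jD_j>-2$, by \eqref{hyp} and \eqref{sum-D}.

As $\#S_j\le M$ for all $j$, the second case of \eqref{D-small} must therefore hold for every $j$. So each $T_j$ is a smallest dense set over $A_j$, and $x_{A_j}(T_j)=0$. In particular $x_{A_j}\le0$ on all subsets of $T_j$. Then $x_A(S)\le0$ by \eqref{sum-x}, a contradiction. This proves \eqref{rel-2}.
\end{proof}

\section{Proof of \eqref{shannon} and \eqref{gap}}

A \emph{configuration} is a finite-dimensional space $U$ with a sparse arrangement, together with a finite list of subspaces $K_j\subset U^{s_j}$ carrying weights $\beta_j\ge0$. The weighted subspaces are needed only for random projections. For a subspace $W\subset U$, let $P(W)$ and $L(W)$ be the sets of points and lines contained in $W$. Define
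$$\omega(W)=\sum_j\beta_j\dim(K_j\cap W^{s_j}),$$
\begin{equation}\label{delta}
\delta(W)=\rho\dim W-\#P(W)+(k-\rho)\#L(W)-\omega(W),
\end{equation}
and
$$h(A)=\min_{W\supset A}\delta(W).$$
The minimum exists because $\delta$ takes finitely many values. The class in Theorem \ref{main} consists of the pairs $(U,h)$ which arise from configurations with $\delta\ge0$.

To motivate \eqref{delta}, think of a group of size $Q^\rho$ in which each projection of $G$ has density $1/Q$. A free variable then contributes $\rho$ to the exponent of $Q$, and each point costs $1$. This count assigns the exponent $2\rho-k$ to a line, and the third term of \eqref{delta} corrects this to $\rho$.

Call a subspace $A$ \emph{strong} if $h(A)=\delta(A)$. Any $W$ which attains the minimum in the definition of $h$ is strong. If $W\supset A$ and $T=L(W)\setminus L(A)$, then $W$ contains at least $k\,\#T-e_A(T)$ points outside $A$. As $\omega$ is increasing, we obtain
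$$\delta(W)-\delta(A)\le\rho\bigl(\dim(W/A)-\#T\bigr)+e_A(T).$$
Hence every strong subspace obeys \eqref{hyp}, and therefore \eqref{rel-1} and \eqref{rel-2}.

\begin{lemma}\label{submod}
In any configuration, suppose that $e_B(S)\le\frac53\#S$ for all sets $S$ of lines outside $B$. Then for every subspace $C$,
$$\delta(B+C)+\delta(B\cap C)\le\delta(B)+\delta(C).$$
\end{lemma}

\begin{proof}
The dimension terms cancel. The space $K_j\cap(B+C)^{s_j}$ contains the sum of $K_j\cap B^{s_j}$ and $K_j\cap C^{s_j}$, and these two spaces meet in $K_j\cap(B\cap C)^{s_j}$. Hence
$$\omega(B+C)+\omega(B\cap C)\ge\omega(B)+\omega(C).$$
Let $S$ be the set of lines in $B+C$ which are outside both $B$ and $C$. By inclusion-exclusion, it remains to show that $B+C$ contains at least $(k-\rho)\#S$ points outside both $B$ and $C$.

The lines of $S$ carry $k\,\#S-e_B(S)\ge(k-\frac53)\#S$ points outside $B$. Each of these lines has at most one point in $C$. This leaves at least $(k-\frac83)\#S$ points, which is enough because $\rho\ge\frac83$.
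\end{proof}

We now verify \eqref{shannon}. Clearly $h$ is increasing, and $h(0)=0$ when $\delta\ge0$. Given $B$ and $C$, choose $B'\supset B$ and $C'\supset C$ with $\delta(B')=h(B)$ and $\delta(C')=h(C)$. Since $B'$ is strong, Lemma \ref{submod} gives
$$h(B+C)+h(B\cap C)\le\delta(B'+C')+\delta(B'\cap C')\le h(B)+h(C).$$
So our class consists of states. Note also that $h(z)\le\delta(\spn z)\le\rho$ for every vector $z$.

To obtain \eqref{gap}, let $U$ have basis $a,b$. Take $U$ itself as the only line, take the $\spn{a+rb}$ with $r\in R$ as the points, and use no weighted subspaces. This arrangement is sparse. The function $\delta$ equals $\rho-1$ on the points and $\rho$ on the other one-dimensional subspaces, including $\spn{a-b}$. Also $\delta(0)=0$ and
$$\delta(U)=2\rho-k+(k-\rho)=\rho.$$
Thus $h=\delta\ge0$, and \eqref{gap} holds.

It remains to show that the class is closed.

\section{Proof of \eqref{copy}}

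Fix a configuration on $U$ with $\delta\ge0$, and a subspace $A$. By \eqref{shannon} there is a largest subspace $\bar A\supset A$ with $h(\bar A)=h(A)$. If $W\supset\bar A$ and $\delta(W)=h(\bar A)$, then $h(W)=h(A)$ and so $W=\bar A$. Hence $\bar A$ is strong. Replacing $A$ by $\bar A$, we may assume that $A$ is strong and contains every $z$ with $h(A+\spn z)=h(A)$.

Define
$$U'=(U\oplus U)/\{(z,-z):z\in A\},$$
and let $\iota_1,\iota_2$ be the two natural embeddings of $U$. They agree on $A$. Their images $U_1,U_2$ meet exactly in the common image of $A$, which we identify with $A$.

The points and lines of $U'$ are the images of those of $U$ under either embedding. A point or line of $U_2$ which is contained in $U_1$ lies in $A$, and so is already a point or line of $U_1$. The same holds with the indices exchanged. In particular each line still contains exactly $k$ points. We replace each $K_j$ by $K_j'=\iota_1K_j+\iota_2K_j$, with the same weight.

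We first check that the new arrangement is sparse. Let $S$ be a set of lines, let $S_1$ consist of those contained in $U_1$, and let $S_2=S\setminus S_1$. The lines of $S_2$ lie in $U_2$ and are outside $A$, and $e_{U_1}(S_2)=e_A(S_2)$. So by \eqref{chain}
$$e(S)\le e(S_1)+e_A(S_2).$$
As $A$ is strong in $U$, we may apply \eqref{rel-1} and \eqref{rel-2} to $S_2$. This gives the first part of \eqref{sparse}, and the second part when $\#S_1\ge2$. The second part is also clear if every line of $S$ lies in $U_2$. In the remaining case $S_1$ is a single line outside $A$, which has at most one point in $U_2$. Since $1\le\#S_2\le M$, we then have
$$2e(S)\le2e(S_2)+2\le(3\,\#S_2-3)+2=3\,\#S-4.$$

Thus $U'$ is a configuration. Let $\delta'$ and $h'$ be its functions. We claim that $\delta'(\iota_1W)=\delta(W)$ for all $W\subset U$, and that
\begin{equation}\label{add}
\delta'(U_1+\iota_2C)=\delta(U)+\delta(C)-\delta(A)\qquad\text{whenever }A\subset C\subset U.
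\end{equation}
We have $(U_1+\iota_2C)\cap U_2=\iota_2C$, so the dimension, point and line terms obey \eqref{add} by inclusion-exclusion. For the same reason
$$K_j'\cap(U_1+\iota_2C)^{s_j}=\iota_1K_j+\iota_2(K_j\cap C^{s_j}).$$
The two summands meet in $K_j\cap A^{s_j}$, so $\omega$ obeys \eqref{add} as well. Taking $C=A$ shows that $K_j'\cap U_1^{s_j}=\iota_1K_j$, which gives the first claim.

Now let $W$ be any subspace of $U'$, and write $W+U_1=U_1+\iota_2C$ with $A\subset C\subset U$. We saw above that $e_{U_1}(S)\le\frac53\#S$ for all sets $S$ of lines outside $U_1$. So Lemma \ref{submod} applies in $U'$ with $B=U_1$, and with \eqref{add} it gives
$$\delta'(W)-\delta'(W\cap U_1)\ge\delta'(W+U_1)-\delta'(U_1)=\delta(C)-\delta(A)\ge0.$$
It follows that $\delta'\ge0$, and that $h'(\iota_1B)=h(B)$ for all $B\subset U$.

The involution which exchanges the two copies of $U$ preserves the configuration. It therefore preserves $h'$, and so $h'(\iota_2B)=h(B)$ too. Finally, \eqref{add} with $C=U$ gives
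$$h'(U')=\delta'(U')=2\delta(U)-\delta(A)=2h(U)-h(A),$$
and \eqref{copy} follows.

\section{Proof of \eqref{hash}}

Fix a configuration on $U$ with $\delta\ge0$, a subspace $K\subset U^s$, and $\beta\ge0$. Choose an integer $t\ge1$ with $t\rho\ge\beta$, and put $U'=U\oplus K^t$. For $z\in K$, let $\theta z\in(U')^t$ be the tuple whose $i$th entry is the vector $z$ in the $i$th summand of $K^t$. Thus $\spn{\theta K_1}=K_1^t$ for every subspace $K_1\subset K$. In this section $K_0$ and $K_1$ denote subspaces of $K$, as in \eqref{hash}.

We keep the arrangement and the weighted subspaces of $U$, and add two more weighted subspaces:
$$\theta K\ \text{ with weight }t\rho-\beta,\qquad\{(z,\theta z):z\in K\}\ \text{ with weight }\beta.$$
This is a configuration on $U'$. Let $\delta'$ and $h'$ be its functions.

For a subspace $W\subset U'$, put $V=W\cap U$ and $K_W=\{z\in K:\theta z\in W^t\}$. From \eqref{delta} we have
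$$\delta'(W)=\delta(V)+\rho\bigl(\dim(W/V)-t\dim K_W\bigr)+\beta\dim\frac{K_W}{K_W\cap V^s}.$$
Since $W\supset V\oplus K_W^t$, the middle term is non-negative, and it vanishes if equality holds. In particular $\delta'\ge0$.

The space $W$ contains $B+\spn{\theta K_1}$ exactly when $V\supset B$ and $K_W\supset K_1$. The last term above increases with $K_W$, so for fixed $V$ the best choice is $W=V\oplus K_1^t$. Hence
$$h'(B+\spn{\theta K_1})=\min_{B\subset V\subset U}\Bigl(\delta(V)+\beta\dim\frac{K_1}{K_1\cap V^s}\Bigr).$$
This is at least the right-hand side of \eqref{hash}, as we see by taking $K_0=K_1\cap V^s$ for each $V$. Conversely, given $K_0\subset K_1$, choose $V\supset B+\spn{K_0}$ with $\delta(V)=h(B+\spn{K_0})$. Then $K_1\cap V^s\supset K_0$, which gives the opposite inequality. This proves \eqref{hash}.

The class is therefore closed. By \eqref{gap}, every derivable exponent is at least
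$$\frac{\rho}{\rho-1}=\frac32+\frac{\gamma}{2(2-\gamma)}>\frac32+10^{-6},$$
and the proof of Theorem \ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{bmz} A. Baudisch, A. Martin-Pizarro and M. Ziegler, \emph{Fusion over a vector space}, J. Math. Log. \textbf{6} (2006), 141--162.

\bibitem{bourgain} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

\bibitem{csirmaz} L. Csirmaz, \emph{Exploring the entropic region}, arXiv:2509.12439.

\bibitem{dvir} Z. Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem{farnamfar} A. Farnamfar, \emph{A new record for the Katz--Tao sum--difference exponent}, arXiv:2611.19594.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

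\bibitem{gr} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151; arXiv:1712.02108.

\bibitem{hrushovski} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

\bibitem{katz} N. H. Katz, \emph{Elementary proofs and the sums differences problem}, Collect. Math., Vol. Extra (2006), 275--280.

\bibitem{kt} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{kt2} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. \textbf{87} (2002), 231--263.

\bibitem{matus} F. Mat\'u\v s, \emph{Adhesivity of polymatroids}, Discrete Math. \textbf{307} (2007), 2464--2477.

\bibitem{openai} OpenAI, \emph{Every four-dimensional Kakeya set has full Hausdorff dimension}, preprint (2026), github.com/openai/math.

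\bibitem{tao-ent} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), 603--639.

\bibitem{wz} H. Wang and J. Zahl, \emph{Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions}, arXiv:2502.17655.

\bibitem{zy} Z. Zhang and R. W. Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory \textbf{44} (1998), 1440--1452.

\end{thebibliography}

\end{document}
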